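\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tP}{\widetilde P}

\title{Well-posedness in $L^2$ of the Benjamin--Ono Equation\\ in a Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
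\maketitle

\begin{abstract}
We consider the Benjamin--Ono equation, in divergence form, in a quarter plane:
\[
\begin{cases}
u_t+(\cH u_x)_x+uu_x=0,\quad x,t>0,\\
u(x,0)=\varphi(x),\quad u(0,t)=h(t),
\end{cases}
\]
where $\cH$ is the Hilbert transform of the half-line. We prove local well-posedness for real data
\[(\varphi,h)\in L^2(\R^+)\times H^{1/4}_{loc},\]
and global well-posedness when $h\in H^1_{loc}$. The data may be large and no weight is required. The same results hold on the left half-line, where one must also prescribe the coefficient of $|x|^{1/2}$ at the boundary. This coefficient is an arbitrary locally square integrable function of time.
\end{abstract}

\section{Introduction}

The subject of this article is the initial-boundary-value problem (IBVP)
\begin{equation}\label{bo}
\begin{cases}
u_t+(\cH u_x)_x+uu_x=0,\quad x>0,\ t>0,\\
u(x,0)=\varphi(x),\quad u(0,t)=h(t),
\end{cases}
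\qquad \cH v(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{v(y)}{y-x}\,dy ,
\end{equation}
for a real function $u$. On the whole line this is the equation derived by Benjamin \cite{Be} and Ono \cite{On} for long internal waves in a deep stratified fluid.

The initial value problem on the line is well understood. Iorio \cite{Io} solved it in $H^s(\R)$ for $s>\frac32$. Low frequencies interact so strongly with high ones that it cannot be solved by Picard iteration in any $H^s(\R)$, see Molinet, Saut and Tzvetkov \cite{MST}. Tao \cite{Ta} reached $s=1$ by a gauge transformation. Burq and Planchon \cite{BP} then obtained $s>\frac14$, and Ionescu and Kenig \cite{IK} proved global well-posedness in $L^2(\R)$; a second proof is due to Molinet and Pilod \cite{MP}. Using complete integrability, Killip, Laurens and Vi\c san \cite{KLV} reached the sharp range $s>-\frac12$.

For dispersive \emph{differential} equations there is also a low regularity theory in the quarter plane. For the KdV equation it was developed by Bona, Sun and Zhang \cite{BSZ1,BSZ2}, Colliander and Kenig \cite{CK} and Holmer \cite{Ho}; see \cite{Ca} for the endpoint $s=-\frac34$. Much less is known for the Benjamin--Ono equation. Hayashi and Kaikina \cite{HK} constructed global solutions with $h=0$ for data in the intersection of $H^1(\R^+)$ with a weighted $L^1$ space. Cardona and Esquivel \cite{CE} treated $\varphi$ in a weighted subspace of $H^{1+\epsilon}(\R^+)$ and decaying $h\in H^1(\R^+)$. We know of no well-posedness result on a half-line below $H^1$, or in any unweighted Sobolev space. Here we prove the half-line counterpart of the $L^2$ theorem of Ionescu and Kenig.

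A nonlocal operator can be restricted to a half-line in more than one way. The papers \cite{HK,CE} use $\cH(u_{xx})$, whereas we keep the equation in divergence form. For smooth $u$,
\[(\cH u_x)_x=\cH(u_{xx})-\frac{u_x(0,t)}{\pi x}.\]
The two problems are therefore different, and our theorems do not contain those of \cite{HK,CE}. The divergence form makes sense for $L^2$ functions, and it has a mass balance, see \eqref{mass}. For $h=0$ it is the usual Dirichlet problem for a nonlocal operator, in which $u$ is set equal to zero outside the domain.

Functions on $\R^+$ are always extended by zero, and $\one_\pm$ denotes the indicator function of $\pm x>0$. Put
\[M=\p_x|D|,\qquad L=\p_t-M,\qquad W(t)=e^{tM}.\]
If $u(0)=h$, then $(\cH u_x)_x=-M(u+h\one_-)$ on $\R^+$, and $M\one_-=1/(\pi x^2)$ there. We therefore call $u\in C([0,T];L^2(\R^+))$ a \emph{solution} of \eqref{bo} if $u(\cdot,0)=\varphi$ and
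\begin{equation}\label{weak}
Lu+\tfrac12(u^2)_x=\frac{h(t)}{\pi x^2}\qquad\text{in }\mathcal D'(\R^+\times(0,T)).
\end{equation}
For the solutions considered below, Lemma \ref{green} shows that the limit
\begin{equation}\label{Gamma}
\Gamma u=\frac{\sqrt\pi}{2}\lim_{x\to0}|x|^{-1/2}\big(u(x,\cdot)-h\big)
\end{equation}
exists in $\mathcal D'(0,T)$, where $x$ tends to $0$ within the domain. In particular the boundary value $h$ is attained.

We now define the solution class. The letters $\ld,\mu,\nu,N,K$ denote dyadic numbers, at least $1$ unless stated otherwise. Fix an even $\theta\in C_c^\infty(-2,2)$ with $\theta=1$ on $[-1,1]$. Let $S_{\le N}$ be the Fourier multiplier in time with symbol $\theta(|\tau|^{1/2}/N)$, and put $S_1=S_{\le1}$ and $S_N=S_{\le N}-S_{\le N/2}$ for $N\ge2$. The word \emph{spectrum} refers to the $x$ variable. We write $J_\ld=\{\ld/8\le|\xi|\le8\ld\}$ and $I=[0,1]$.

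\begin{defi}[the space $X$ and its norm]\label{spaces}\leavevmode
\begin{itemize}
\item[(i)] $\|y\|_{A_\ld}$ is the infimum of $(\sum_j\|f_j\|_{L^2}^2)^{1/2}$ over all sequences $(f_j)$ with spectrum in $J_\ld$ such that $|y|^2\le\sum_j|W(t)f_j|^2$ almost everywhere in $\R^2$. Further,
\[
\|y\|_{Z_\ld}=\|y\|_{A_\ld}+\ld^{-1/2}\|Ly\|_{L^1_xL^2_t+L^2_{x,t}},\qquad
\|v\|_{\cT_q}^2=\sum_N\big(N^{\frac12+\frac1q}\|S_Nv\|_{L^q_xL^2_t}\big)^2 .
\]
\item[(ii)] The spaces $Z$, $E$, $B$ consist of functions on $\R^2$ supported in $|t|\le2$. The elements of $Z$ are the sums $U=\sum_{\ld\ge32}U_\ld$, where $U_\ld$ has spectrum in $J_\ld$. The norms are
\[
\|U\|_Z^2=\inf\sum_\ld\|U_\ld\|_{Z_\ld}^2,\qquad
\|e\|_E=\|e\|_{L^2_tH^1_x}+\|e_t\|_{L^2_tH^{-1}_x},\qquad
\|w\|_B=\|w\|_{\cT_1}+\|w\|_{\cT_6}.
\]
We set $X=Z+E+B$. The space of restrictions to $\R\times I$, with the quotient norm, is $X(I)$.
\item[(iii)] A function $u\in C([0,T];L^2(\R^+))$ belongs to $\cX_T$ if $[0,T]$ is a finite union of intervals $[t_j,t_j+\eps_j^2]$, with $1/\eps_j$ dyadic, such that $u(\eps_jx,t_j+\eps_j^2t)\in X(I)$.
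\end{itemize}
\end{defi}

All data below are real. Our main result is the following.

\begin{thm}\label{right}
Let $T_0>0$ and $(\varphi,h)\in L^2(\R^+)\times H^{1/4}(0,T_0)$.
\begin{itemize}
\item[(i)] For every $T\le T_0$ the IBVP \eqref{bo} has at most one solution in $\cX_T$. A solution exists for some $T>0$ that depends only on $T_0$ and on a bound for the norms of the data. The map $(\varphi,h)\mapsto(u,\Gamma u)$ is continuous with values in $C([0,T];L^2(\R^+))\times L^2(0,T)$.
\item[(ii)] If $h\in H^1(0,T_0)$, the solution exists on all of $[0,T_0]$, and this map, with $T=T_0$, is continuous on $L^2(\R^+)\times H^1(0,T_0)$.
\item[(iii)] If $h=0$, then for all $t\ge0$
\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+\int_0^t|\Gamma u|^2\,ds=\|\varphi\|_{L^2}^2 .
\end{equation}
\end{itemize}
\end{thm}

Linear waves travel to the left, so the left quarter plane requires one more condition. Consider
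\begin{equation}\label{boleft}
\begin{cases}
u_t+(\cH u_x)_x+uu_x=0,\quad x<0,\ t>0,\\
u(x,0)=\varphi(x),\quad u(0,t)=h(t),\quad \Gamma u=g(t),
\end{cases}
\end{equation}
where the integral defining $\cH$ is now over $\R^-$. Solutions and the class $\cX_T$ are defined through the symmetry $(x,t)\mapsto(-x,T-t)$ of the equation.

\begin{thm}\label{left}
Parts (i) and (ii) of Theorem \ref{right} hold for \eqref{boleft}, with $\R^-$ in place of $\R^+$ and with the additional datum $g\in L^2(0,T_0)$. If $h=0$, then $\|u(t)\|_{L^2}^2=\|\varphi\|_{L^2}^2+\int_0^tg^2\,ds$.
\end{thm}

Together the two theorems show that $L^2$ is exactly the space of the second boundary datum.

\begin{cor}\label{homeo}
For $h=0$ and any $T>0$, the map $\varphi\mapsto(u(T),\Gamma u)$ defined by \eqref{bo} is a norm-preserving homeomorphism from $L^2(\R^+)$ onto $L^2(\R^+)\times L^2(0,T)$.
\end{cor}

Uniqueness is asserted only in $\cX_T$. We do not treat negative Sobolev indices, or global existence for general $h\in H^{1/4}$.

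The general scheme is to rescale, solve on the line, and correct the result by a boundary operator whose decaying part is estimated separately. It was used for the KdV equation in \cite{BSZ2} and for a sixth order Boussinesq equation in \cite{LCYZ}. Two difficulties are particular to \eqref{bo}.

The first is that the boundary operator must remove the whole restriction of a wave to $x<0$, and not only finitely many traces. We construct it by Wiener--Hopf factorization, as in \cite{Es,HK}, and show that it maps the local smoothing space $\cT_\infty$ into the boundary layer space $B$. The flux in \eqref{mass} comes from a Green formula of the type found by Ros-Oton and Serra \cite{RS} and Grubb \cite{Gr}.

The second is that a gauge transformation and a restriction to $x>0$ must be performed in the same spaces. As in \cite{IK}, we gauge away only the low frequencies of the datum and allow sources in $L^1_xL^2_t$. High modulations are controlled through $u^2\in L^2_{x,t}$, as in \cite{MP}. The norm $A_\ld$, a variant of the $U^2$ norm of Koch and Tataru \cite{KT}, depends only on $|y|$. Hence neither the gauge nor the restriction increases it, and it still yields the linear and bilinear estimates of free waves.

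Section 2 contains the rescaling and the properties of the spaces. Section 3 treats the linear problems and Section 4 the bilinear estimate. The theorems are proved in Section 5.

\section{Preliminary}

After dividing $u$ and the data by $2$, equation \eqref{weak} becomes
\begin{equation}\label{eq}
Lu+(u^2)_x=\frac{h(t)}{\pi x^2},\qquad x>0 .
\end{equation}
It is invariant under
\begin{equation}\label{scale}
u^\eps(x,t)=\eps u(\eps x,t_0+\eps^2t),\qquad h^\eps(t)=\eps h(t_0+\eps^2t),\qquad \Gamma u^\eps(t)=\eps^{3/2}\Gamma u(t_0+\eps^2t).
\end{equation}
Let $\eps\le1$ and $[t_0,t_0+\eps^2]\subset[0,T_0]$. The norms of the rescaled data in $L^2(\R^+)$, $H^{1/4}(I)$ and $L^2(I)$ are at most $C(T_0)\eps^{1/2}$ times the original norms; for $h$ one uses $H^{1/4}\subset L^4$. The same is true for $h$ in $H^1$. We shall therefore study two problems for \eqref{eq} on $\R^+\times I$ with small data:
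\begin{itemize}
\item the \emph{forward problem}, $u(t_*)=\varphi$ with $t_*=0$;
\item the \emph{backward problem}, $u(t_*)=\varphi$ with $t_*=1$, and $\Gamma u=g$.
\end{itemize}
The second is \eqref{boleft} after reflection.

Let $\sigma=\tau-\xi|\xi|$, so that $L$ has symbol $i\sigma$. Let $P_{\le\ld}$ and $Q_{\le R}$ have the symbols $\theta(\xi/\ld)$ and $\theta(\sigma/R)$. Put $P_1=P_{\le1}$, $P_\ld=P_{\le\ld}-P_{\le\ld/2}$ for $\ld\ge2$, $Q_{>R}=1-Q_{\le R}$, and similarly for $P_{>\ld}$, $S_{>N}$. Fix $\vartheta\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, and let $\tP_\ld^\pm$ have symbol $\vartheta(\pm\xi/\ld)$. On positive frequencies $L=\p_t+i\p_x^2$. Negative frequencies are always handled by complex conjugation. We write $\|\cdot\|_p$ for the $L^p$ norm in all variables present, and $\la x\ra=(1+x^2)^{1/2}$.

Suppose that $|y|\le\int|W(t)f_s|_{\ell^2}\,dm(s)$, where the $f_s$ are $\ell^2$-valued with spectrum in $J_\ld$, and put $C=\int\|f_s\|_2\,dm$. Then
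\[|y|^2\le C\int|W(t)f_s|_{\ell^2}^2\,\|f_s\|_2^{-1}\,dm .\]
The right side is the squared norm of a Hilbert space valued free wave whose datum has norm $C$. Thus $\|y\|_{A_\ld}\le C$. It follows that $A_\ld$ is a Banach space on which convolution with an integrable kernel is bounded, and that $X$ is a Banach space. By Fourier inversion, for $y$ with spectrum in $J_\ld$,
\begin{equation}\label{transfer}
\|y\|_{A_\ld}\lesssim\int\|\widehat y(\xi,\sigma+\xi|\xi|)\|_{L^2_\xi}\,d\sigma\lesssim R^{-1/2}\|(R+|\sigma|)\widehat y\|_2\qquad(R>0).
\end{equation}

We call $y$ a \emph{block of frequency $\ld$ and size $c$} if it is supported in $|t|\le2$, has spectrum in $J_\ld$, and $\|y\|_{A_\ld}+\ld^{-1}\|Ly\|_2\le c$. By Bernstein's inequality, the pieces $U_\ld$ of an element of $Z$ are blocks of size $\lesssim\|U_\ld\|_{Z_\ld}$. By \eqref{transfer} with $R=\ld^2$, the pieces $P_\ld e$, $\ld\ge2$, of $e\in E$ are blocks whose sizes have $\ell^2$ norm $\lesssim\|e\|_E$.

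\begin{lem}\label{blocks}
A block $y$ of frequency $\ld$ and size $c$ satisfies
\begin{gather}
\|y\|_{L^\infty_tL^2_x}+\|y\|_6+\ld^{\frac12}\|y\|_{L^\infty_xL^2_t}+\ld^{-\frac12}\|y\|_\infty+\ld^{-\frac34}\|y\|_{L^2_xL^\infty_t}\lesssim\|y\|_{A_\ld}\le c,\label{lin}\\
\|S_Ny\|_{L^\infty_xL^2_t}\lesssim\ld^{-1/2}\min\{1,(\ld/N)^2\}\,c.\label{time}
\end{gather}
Estimate \eqref{time} also holds for $y=P_1e$, with $\ld=1$ and $c=\|e\|_E$. Moreover,
\begin{equation}\label{bil0}
\|yy'\|_2\lesssim\mu^{-1/2}\|y\|_{A_\nu}\|y'\|_{A_\mu}\qquad\text{if }\nu\le2^{-8}\mu .
\end{equation}
\end{lem}

\begin{proof}
For free waves on $|t|\le2$, \eqref{lin} consists of conservation of mass, Bernstein's inequality, and the Strichartz, local smoothing and maximal function estimates of \cite{KPV1,KPV2}. (The last of these holds with any power of $\ld$ above $\frac12$.) For free waves, \eqref{bil0} follows from Plancherel's theorem: the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1|\xi_1|+\xi_2|\xi_2|)$ has bounded multiplicity on $J_\nu\times J_\mu$, and its Jacobian is $2\big||\xi_1|-|\xi_2|\big|\gtrsim\mu$. All exponents are at least $2$, so these bounds pass to $A_\ld$ by Minkowski's inequality.

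For $N\le32\ld$, \eqref{time} follows from \eqref{lin}. For larger $N$ we have $|\sigma|\sim N^2$ on the Fourier support of $S_Ny$. Hence $\|S_Ny\|_2\lesssim N^{-2}\ld c$, and Bernstein's inequality in $x$ applies. For $P_1e$ one uses Bernstein's inequality in both ranges.
\end{proof}

If $w\in\cT_1\cap\cT_6$, interpolation and Bernstein's inequality in $t$ give
\begin{equation}\label{layer}
\|S_Nw\|_{L^q_xL^r_t}\lesssim N^{\frac12-\frac1q-\frac2r}c_N,\qquad 1\le q\le6,\quad 2\le r\le\infty,\qquad\|c_N\|_{\ell^2}\lesssim\|w\|_{\cT_1\cap\cT_6}.
\end{equation}

\begin{lem}\label{embed}
There are continuous embeddings
\[Z+E\subset\cT_\infty,\qquad \cT_1\cap\cT_6\subset C_0(\R;L^2_x)\cap L^1_xL^\infty_t,\qquad X\subset C_0(\R;L^2_x)\cap L^4_{x,t}\cap L^6_xL^4_t .\]
The operators $P_{\le K}$ converge strongly to the identity on $X$. Multiplication by $\theta(t)$ is bounded on every $\cT_q$, and multiplication by $\one_I(t)$ is bounded on $\cT_6$ and $\cT_\infty$.
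\end{lem}

\begin{proof}
The first embedding follows from \eqref{time} and Schur's test. For $N\le N'$, \eqref{layer} with $q=6$ and $q=\frac65$ gives
\[\sup_t\int|S_Nw\,S_{N'}w|\,dx\lesssim(N/N')^{1/3}c_Nc_{N'} .\]
Each $S_Nw$ lies in $C_0(\R;L^2)$, so $\sum S_Nw$ converges there. The other bounds for $w$ follow by summing \eqref{layer}. For $Z+E$, use \eqref{lin} with almost orthogonality in $L^2_x$ and the Littlewood--Paley inequality in $L^4$. Then interpolate with $\cT_\infty\subset L^\infty_xH^{1/4}_t\subset L^\infty_xL^4_t$.

Strong convergence holds for each dyadic piece; for $B$ this uses that the exponents $1$ and $6$ are finite. It passes to the sums by dominated convergence. Finally, $\one_I$ is a multiplier on $H^{\pm3/8}(\R)$, so for each $x$
\[\|S_N(\one_IS_{N'}v)\|_{L^2_t}\lesssim\min\{N/N',N'/N\}^{3/4}\|S_{N'}v\|_{L^2_t}.\]
For $\theta$ this holds with any exponent. Schur's test gives the last assertion.
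\end{proof}

\begin{lem}\label{mod}
Let $U_\ld$ be a piece of an element of $Z$, let $c=\|U_\ld\|_{Z_\ld}$, and let $R\gtrsim\ld$. Then
\[\|Q_{>R}U_\ld\|_{L^1_xL^2_t+L^2}\lesssim\ld^{1/2}R^{-1}c,\qquad\|Q_{>R}U_\ld\|_2\lesssim R^{-1/2}c .\]
\end{lem}

\begin{proof}
By dyadic summation it suffices to treat $(Q_{\le2R}-Q_{\le R})U_\ld$. This is obtained from $LU_\ld$ by a multiplier $n(\xi,\tau)$ supported where $|\xi|\sim\ld$ and $|\sigma|\sim R$. Put $\rho=\min\{R/\ld,\ld\}$. For each $\tau$, the support of $n$ has measure $O(\rho)$ and $|\p_\xi^jn|\lesssim R^{-1}\rho^{-j}$ for $j\le2$. Its kernel in $x$ is therefore $O(R^{-1}\rho\la\rho x\ra^{-2})$, uniformly in $\tau$. By Plancherel's theorem in $t$ and Minkowski's inequality, the multiplier has norm $O(R^{-1})$ on $L^1_xL^2_t$ and on $L^2$, and norm $O((R\ld)^{-1/2})$ from $L^1_xL^2_t$ to $L^2$.
\end{proof}

Let $Z_0$ be defined as $Z$, except that $U_\ld$ must have spectrum in $\ld/2\le|\xi|\le2\ld$.

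\begin{lem}\label{cut}
Multiplication by $\one_+$ is bounded from $Z_0+E$ to $X$.
\end{lem}

\begin{proof}
Split the function into the pieces $y=\tP^\pm_\ld U_\ld$, $y=\tP_\ld^\pm P_\ld e$ ($\ld\ge2$) and $y=P_1e$, with square summable norms $c_\ld$. Let $\tP$ be $\tP_\ld^\pm$, or $P_{\le2}$ in the last case. Then
\[\one_+y=\tP(\one_+y)+[\one_+,\tP]y .\]
For the pieces of $e$, the first terms sum in $E$ by almost orthogonality. For $y=\tP_\ld^+U_\ld$, the first term has $A_\ld$ norm $O(c_\ld)$, and
\[L\tP(\one_+y)=\tP\big(\one_+Ly+iy(0,t)\delta_0'+iy_x(0,t)\delta_0\big).\]
The two boundary terms have $L^1_xL^2_t$ norm $\lesssim\ld\|y\|_{L^\infty_xL^2_t}\lesssim\ld^{1/2}c_\ld$. So these first terms sum in $Z$.

The commutator has kernel $(\one_+(x)-\one_+(x'))\ld k(\ld(x-x'))$ with $k$ a Schwartz function. It maps $L^\infty_xL^2_t$ to $L^q_xL^2_t$ with norm $O(\ld^{-1/q})$. By \eqref{time}, for $q=1$ and $q=6$,
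\[N^{\frac12+\frac1q}\|S_N[\one_+,\tP]y\|_{L^q_xL^2_t}\lesssim\min\{N/\ld,\ld/N\}^{1/2}c_\ld .\]
Thus the commutators sum in $B$.
\end{proof}

\begin{lem}\label{small}
If $u\in X$, then $\|\theta(t)u^\eps\|_X\to0$ as $\eps=1/K\to0$, uniformly in $t_0$.
\end{lem}

\begin{proof}
Write $u=U+e+w$. The map \eqref{scale} multiplies the norms of $A_\ld$ (which becomes $A_{\eps\ld}$) and of $L^\infty_tL^2_x$ by $\eps^{1/2}$. It multiplies the norms of $Lu$ in $L^1_xL^2_t$ and $L^2$ by $\eps$ and $\eps^{3/2}$. So the pieces $U_\ld$ with $\ld\ge32K$ contribute $O(\eps^{1/2})$ in $Z$. The sum $v$ of the other pieces has $\|Lv\|_2\lesssim K$, and $v^\eps$ has bounded spectrum. Hence $\|\theta v^\eps\|_E\lesssim\eps^{1/2}$. Writing $e_t=f_0+\p_xf$ with $f_0,f\in L^2$, and using $e\in L^\infty_tL^2_x$, we also get $\|\theta e^\eps\|_E\lesssim\eps^{1/2}$.

Next split $w=S_{>K}w+P_{\le K}S_{\le K}w+r$. The first part contributes $O(\eps^{1/2})$ in $B$ by scaling. After rescaling, the second has bounded frequencies in $x$ and $t$, so it contributes $O(\eps^{1/2}\|w\|_{L^\infty_tL^2_x})$ in $E$. The function $r^\eps$ has bounded frequency in $t$. By \eqref{layer},
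\[\|\theta r^\eps\|_B\lesssim\|r^\eps\|_{L^1_xL^\infty_t}+\|r^\eps\|_{L^6_xL^\infty_t}\lesssim\sum_NN\|P_{>K}S_Nw\|_{L^1_xL^2_t}+\eps^{5/6}K^{1/3}.\]
This tends to zero by dominated convergence.
\end{proof}

We now define the space of sources. Let $\kappa>0$ be a small absolute constant, fixed in Section 4, and put $\Pi_\ld=Q_{\le\kappa\ld^2}P_\ld$ for $\ld\ge32$. The kernels of these operators are bounded in $L^1(\R^2)$.

\begin{defi}
The seminorm $\|F\|_{Y_\ld}$ is the infimum of
\[\|F_1\|_2+\|F_2\|_{L^2_tL^1_x}+\ld^{-1/2}\|F_3\|_{L^1_xL^2_t}+\ld^{-1/2}\|F_4\|_2\]
over all decompositions $\Pi_\ld F=\Pi_\ld(F_1+F_2+F_3+F_4)$ with $\widehat F_4$ supported in $|\sigma|\ge\kappa\ld$. We put
\[\|F\|_Y^2=\|F\|_{L^2_tH^{-1}_x}^2+\sum_{\ld\ge32}\|F\|_{Y_\ld}^2 ,\]
and denote the restriction space by $Y(I)$. On $\R\times I$ we also use
\[\|F\|_\cY=\|F\|_{Y(I)}+\inf\big\{\|f\|_{L^1\cap L^2\cap L^3_xL^2_t}+\|f_0\|_{L^1\cap L^2}:\ F=\p_xf+f_0\big\}.\]
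\end{defi}

Each seminorm is continuous on $L^2_tH^{-1}_x$, so $Y$ is complete. Also $L^2\subset Y$, and $P_{\le K}\to1$ strongly on $Y$ and $\cY$. Since $\|\p_xf\|_{Y_\ld}\lesssim\ld\|f\|_{Y_\ld}$,
\begin{equation}\label{reduce}
\|\p_xf\|_Y^2\lesssim\|f\|_2^2+\sum_{\ld\ge2^{40}}\ld^2\|f\|_{Y_\ld}^2 .
\end{equation}

\begin{lem}\label{BX}
$\|\p_x(wv)\|_Y\lesssim\|w\|_B\|v\|_X$.
\end{lem}

\begin{proof}
Let both norms be $1$. By Lemma \ref{embed}, $\|wv\|_2\lesssim1$, and we may assume that $\|v\|_{\cT_q}\lesssim1$ with $q=6$ or $q=\infty$. Let $c_N$ be the terms of this norm. On the support of $\Pi_\ld$ we have $|\tau|>\ld^2/8$. Hence $\Pi_\ld(wv)=\Pi_\ld F_3$, where
\[F_3=w\,S_{>\ld/8}v+S_{>\ld/8}w\,S_{\le\ld/8}v .\]
Estimate the first product in $L^{q'}_xL^\infty_t\times L^q_xL^2_t$ and the second in $L^{q'}_xL^2_t\times L^q_xL^\infty_t$. By \eqref{layer} and Bernstein's inequality,
\[\ld^{1/2}\|F_3\|_{L^1_xL^2_t}\lesssim\sum_{N>\ld/8}(\ld/N)^{1/2}c_N+\ld^{\frac12}\ld^{-\frac12-\frac1{q'}}\ld^{\frac12-\frac1q}.\]
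The last term equals $\ld^{-1/2}$, so the right side is square summable.
\end{proof}

\section{Linear problems}

In the first subsection we derive the flux identity and construct the boundary operator. In the second we estimate the solutions.

Fix a smooth $\chi$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$, and put $\zeta=1-\chi$. For real $\psi\in L^2(\R^+)$ with $\|\psi\|_2\le\delta$, where $\delta$ is a small absolute constant, set
\begin{equation}\label{pot}
a=\chi\,W(t-t_*)P_{\le2}\psi,\qquad\cL=L+2a\p_x+a_x\qquad(|t|\le2).
\end{equation}
The operator $\cL$ is formally skew-adjoint. The function $a$ and its derivatives are $O(\|\psi\|_2)$ in $L^\infty\cap L^2_xL^\infty_t$, and $\|\theta(t)a\|_E\lesssim\|\psi\|_2$. An integration by parts shows that $\Phi=\int_0^xa\,dx'$ satisfies $|\Phi_t|\lesssim\delta$.

\subsection{Linear Representations}

Let $\Lambda_\pm=(1\pm\p_x)^{1/2}$. The kernel of $\Lambda_+^{-1}$ is $\one_+e^{-x}(\pi x)^{-1/2}$. The operators $\Lambda_+^{\pm1}$ preserve supports in $x\ge0$, and their adjoints $\Lambda_-^{\pm1}$ preserve supports in $x\le0$. We have $M=\p_x\Lambda_-\Lambda_++M_0$, where $M_0$ has the bounded Lipschitz symbol $i\xi(|\xi|-\la\xi\ra)$ and is skew-adjoint.

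\begin{lem}\label{green}
Let $v\in L^2(\R^+)$ be real and satisfy $Mv=f_0+f'$ on $\R^+$, where $f_0,f\in L^2(\R^+)$ and $f\in L^3(0,1)$. Then $\gamma v=\frac{\sqrt\pi}2\lim_{x\downarrow0}x^{-1/2}v(x)$ exists, and
\[|\gamma v|+\|v'\|_{L^{3/2}(0,1)}+\|v'\|_{L^2(1,\infty)}\lesssim\|v\|_2+\|f_0\|_2+\|f\|_2+\|f\|_{L^3(0,1)} .\]
If $\tilde v$ is another such function and $\la Mv,\tilde v\ra$ denotes $\int_0^\infty(f_0\tilde v-f\tilde v')\,dx$, then
\begin{equation}\label{gr}
\la Mv,\tilde v\ra+\la M\tilde v,v\ra=-\gamma v\,\gamma\tilde v .
\end{equation}
\end{lem}

\begin{proof}
Let $p=\Lambda_+v\in H^{-1/2}$ and $p_0=p-\Lambda_-^{-1}f$. On $\R^+$ we have $p_0'=\Lambda_-^{-1}(f_0-M_0v)\in L^2$, so $p_0|_{\R^+}\in H^1(\R^+)$. No nonzero element of $H^{-1/2}$ is supported at a point. Therefore
\[p=\one_+(p_0+\Lambda_-^{-1}f).\]
The bracket is the restriction to $\R^+$ of a function in $H^{1/2}(\R)$. It is continuous on $[0,1)$, by H\"older's inequality. The formula $v=\Lambda_+^{-1}p$ now gives $\gamma v=p(0+)$.

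Write $p=\theta(4x)p+(1-\theta(4x))p$. The second part is in $H^{1/2}(\R)$ and contributes an $L^2$ function to $v'=\p_x\Lambda_+^{-1}p$. The first part is in the Bessel potential space $H^{1/2,3/2}$, because $\one_+$ is a multiplier on $H^{s,q}$ for $0\le s<1/q$ \cite{St}. Its contribution to $v'$ lies in $L^{3/2}$, and it is bounded and exponentially decaying for $x\ge1$. This proves the estimate.

The operator $M_0$ does not contribute to \eqref{gr}, which thus reads
\[\int_0^\infty\big(p_0'\tilde p+\tilde p_0'p-f\tilde v'-\tilde fv'\big)\,dx=-p(0+)\tilde p(0+).\]
Regard $p$ and $v$ as functions of an arbitrary pair $(p_0,f)\in H^1(\R^+)\times(L^2(\R^+)\cap L^3(0,1))$. By what was just shown, both sides are continuous in $(p_0,f)$ and in $(\tilde p_0,\tilde f)$. We may therefore take $f,\tilde f\in C_c^\infty(\R^+)$. Then $-\int f\tilde v'=\int_0^\infty(\Lambda_-^{-1}f)'\tilde p$, and the left side equals $\int_0^\infty(p\tilde p)'$.
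\end{proof}

For functions of $(x,t)$ we apply the lemma to averages against test functions of $t$. This defines $\gamma v$ as a distribution in time. On $\R^+$,
\begin{equation}\label{zeta}
M(\one_+\zeta)=M\zeta-\frac1{\pi x^2},\qquad|M\zeta|\lesssim\la x\ra^{-2}.
\end{equation}
So the lemma applies to the time averages of $u-h\one_+\zeta$ when $u\in X(I)$ solves \eqref{eq}, and $\Gamma u=\gamma(u-h\one_+\zeta)$.

\begin{lem}\label{energy}
Let $J$ be an open interval, contained in $(-2,2)$ unless $a=0$. If $v,F\in L^2_{loc}(J;L^2(\R^+))$ are real and $\cL v=F$ in $\R^+\times J$, then $\gamma v\in L^2_{loc}(J)$ and
\[\frac d{dt}\|v\|_2^2+|\gamma v|^2=2\la F,v\ra\qquad\text{in }\mathcal D'(J).\]
\end{lem}

\begin{proof}
Let the subscript $\eps$ denote mollification in $t$. On $\R^+$ we have $Mv_\eps=\p_tv_\eps-F_\eps-(a_xv)_\eps+2\p_x(av)_\eps$, and $av=0$ for $x<1$. By \eqref{gr},
\[\frac d{dt}\|v_\eps\|_2^2+|\gamma v_\eps|^2=2\la F_\eps,v_\eps\ra+2\la(a_xv)_\eps-a_xv_\eps,v_\eps\ra+4\la(av)_\eps-av_\eps,\p_xv_\eps\ra .\]
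Locally in time, $\|(av)_\eps-av_\eps\|_2=O(\eps)$. By Lemma \ref{green}, $\|\p_xv_\eps\|_{L^2(x>1)}\lesssim1+\|\p_tv_\eps\|_2=o(1/\eps)$. So the right side tends to $2\la F,v\ra$ in $L^1_{loc}$. Hence $\gamma v_\eps=(\gamma v)_\eps$ is bounded in $L^2_{loc}$. It follows that $\gamma v\in L^2_{loc}$, and we can pass to the limit.
\end{proof}

\begin{pro}\label{poisson}
There is a linear operator $\cP$, defined on the real functions $V\in\cT_\infty$ supported in $0\le t\le1$, such that $\cP V\in C_0(\R;L^2(\R^+))$ and
\[L(\one_-V+\cP V)=0\ \text{ in }\R^+\times\R,\qquad\cP V=0\ \text{ for }t\le0,\qquad\|\theta(t)\cP V\|_B\lesssim\|V\|_{\cT_\infty}.\]
\end{pro}

\begin{proof}
We take the Fourier transform in $t$. Let $\tau=\eta^2$ with $\eta>0$; for $\tau<0$ we use the complex conjugate kernels. A direct computation gives
\[\tau-\xi|\xi|=(\eta-\xi)(\eta^2+\xi^2)^{1/2}e^{\ell(\xi/\eta)},\qquad\ell(\xi)=\operatorname{sgn}\xi\,\log\frac{1+|\xi|}{\la\xi\ra}.\]
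The function $\ell$ belongs to the Banach algebra $\mathfrak A=\{n:\ n,\ \xi n'\in H^2(\R)\}$. The kernels $k$ of the elements of $\mathfrak A$ are characterized by $\la x\ra^2k,\ \la x\ra^2(xk)'\in L^2$. Since $xk$ then vanishes at $0$, this class is preserved by multiplication by $\one_\pm$. Write $\ell=\ell_++\ell_-$ accordingly, and let $\cG=e^{\ell_+(D/\eta)}$. Then $\cG^{\pm1}-1$ have kernels $\eta k_\pm(\eta x)$, where both $k_\pm$ belong to this class and are supported in $x\ge0$. Moreover,
\begin{equation}\label{major}
\sup_{1/2\le r\le2}|rk_\pm(rx)|\le|k_\pm(x)|+\int_{1/2}^2|(xk_\pm)'(rx)|\,dr\in L^1(\la x\ra\,dx).
\end{equation}

Let $\Lambda=(\eta+\p_x)^{1/2}$. For $y\in C_c^\infty(\R)$ put $z=\cG^{-1}\Lambda^{-1}\one_-\Lambda\cG y$. Then $z=y$ for $x<0$. Also
\[(\tau-D|D|)z=(\eta-D)(\eta-\p_x)^{1/2}e^{\ell_-(D/\eta)}\one_-\Lambda\cG y\]
vanishes for $x>0$. The elementary integral
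\[\int_s^0\frac{dx'}{(x-x')\sqrt{(x'-s)|x'|}}=\frac\pi{\sqrt{x(x-s)}}\qquad(s<0<x)\]
shows that $\Lambda^{-1}\one_-\Lambda=\one_-+\cP^0_\eta$, where
\[\cP_\eta^0y(x)=\frac{\one_+(x)}\pi\int_{-\infty}^0\Big(\frac x{|x'|}\Big)^{1/2}\frac{e^{-\eta(x-x')}}{x-x'}\,y(x')\,dx' .\]
This kernel is positive and decreasing in $\eta$, and its integral in $x'$ is at most $e^{-\eta x}$. Thus
\[\one_+z=\cP_\eta y,\qquad\cP_\eta=\one_+\cG^{-1}\one_-\cG+\cG^{-1}\cP^0_\eta\cG .\]
By \eqref{major}, for $N/2\le\eta\le2N$ the kernel of $\cP_\eta$ is dominated by $N\mathcal K(Nx,Nx')$. Here $\mathcal K$ is a fixed kernel, and $\varrho(x)=\int\mathcal K(x,x')\,dx'$ belongs to $L^1\cap L^\infty$.

Let $V_N=(S_{\le N}-S_{\le N/2})V$ for all $N\in2^{\mathbb Z}$. Define $w_N$ by applying $\cP_\eta$ to the time Fourier transform of $V_N$. By Minkowski's inequality,
\[\|w_N(x,\cdot)\|_{L^2_t}\le\varrho(Nx)\|V_N\|_{L^\infty_xL^2_t}.\]
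We have $L(\one_-V_N+w_N)=0$ for $x>0$. This was shown above when $V_N$ is smooth and compactly supported in $x$. The general case follows by truncation, mollification and dominated convergence.

Set $\cP V=\sum_Nw_N$. The terms with $N\ge2$ sum in $\cT_1\cap\cT_6$, with norm $\lesssim\|V\|_{\cT_\infty}$. For $N\le1$, the support of $V$ gives $\|V_N\|_{L^\infty_xL^2_t}\lesssim N\|V\|_{\cT_\infty}$. So $w_N$ and its time derivatives are $O(N\|V\|_{\cT_\infty})$ in $L^q_xL^\infty_t$ for every $q\ge1$. With Lemma \ref{embed}, this proves the bound, the equation, and $\cP V\in C_0(\R;L^2)$. For $t<0$ we have $L\cP V=0$ on $\R^+$, so $\|\cP V(t)\|_2$ is nonincreasing there, by Lemma \ref{energy}. It tends to $0$ as $t\to-\infty$, and hence vanishes for $t\le0$.
\end{proof}

\subsection{Linear Estimates}

In the next two proofs, $A_\ld$ norms are taken after multiplication by the indicator function of $|t|\le2$.

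\begin{lem}\label{duhamel}
If $y\in C([-2,2];L^2)$ and $(\p_t+i\p_x^2)y=F_1+F_2+F_3$, then
\[\|\tP^+_\ld y\|_{A_\ld}\lesssim\|y(0)\|_2+\|F_1\|_2+\|F_2\|_{L^2_tL^1_x}+\ld^{-1/2}\|F_3\|_{L^1_xL^2_t}.\]
\end{lem}

\begin{proof}
Extend the sources by zero. Since $A_\ld\subset L^\infty_tL^2_x$, it suffices to estimate $\int_{-\infty}^tW(t-s)\tP_\ld^+F_j(s)\,ds$. For $j=1$ this is dominated by $\int|W(t-s)\tP_\ld^+F_1(s)|\,ds$, and the bound follows.

For $j=2$ we use a dyadic decomposition as in \cite{ChK}. Up to a null set, the triangle $-2<s<t<2$ is the disjoint union of the sets $J^-\times J^+$. Here $J$ runs over the dyadic subintervals of $[-2,2]$, and $J^-$, $J^+$ are its left and right halves. The intervals of generation $k$ contribute
\[\sum_J\one_{J^+}(t)W(t)f_J,\qquad f_J=\int_{J^-}W(-s)\tP_\ld^+F_2(s)\,ds .\]
The dual of the $L^4_tL^\infty_x$ Strichartz estimate gives $\|f_J\|_2\lesssim|J|^{1/4}\|F_2\|_{L^2(J;L^1)}$. So generation $k$ has $A_\ld$ norm $\lesssim2^{-k/4}\|F_2\|_{L^2_tL^1_x}$.

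For $j=3$, by superposition and translation we may take $F_3=\delta_0(x)k(t)$. Up to a constant factor, the Fourier transform of the integral is $\vartheta(\xi/\ld)\widehat k(\tau)(\tau-\xi^2-i0)^{-1}$. For $\tau=\eta^2$ with $\ld/8\le\eta\le8\ld$, write
\[\frac1{\tau-\xi^2-i0}=\frac1{2\eta}\Big(\frac1{\eta-\xi-i0}+\frac1{\eta+\xi}\Big).\]
The first fraction produces a constant multiple of $\tP_\ld^+(\one_-W(t)f)$, where $\widehat f(\eta)=\one_{[\ld/8,8\ld]}(\eta)\widehat k(\eta^2)$. Its $A_\ld$ norm is $\lesssim\|f\|_2\lesssim\ld^{-1/2}\|k\|_2$. The second fraction, and the other values of $\tau$, give a multiplier of size $O((\ld^2+|\tau|)^{-1})$. For this part, \eqref{transfer} with $R=\ld^2$ gives the same bound.
\end{proof}

\begin{pro}\label{line}
For real $\varphi\in L^2(\R)$ and $F\in Y$, the problem $\cL U=F$, $U(0)=\varphi$ has a unique solution $U\in C([-2,2];L^2(\R))$, and
\[\|U\|_{L^\infty_tL^2_x}+\|\theta(t)U\|_{Z_0+E}\lesssim\|\varphi\|_2+\|F\|_Y .\]
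In these norms $U$ depends continuously on $(\psi,\varphi,F)$.
\end{pro}

\begin{proof}
We first prove the estimate for an arbitrary solution. For $\ld\ge32$ let
\[d_\ld=\|P_\ld\varphi\|_2+\ld^{-1}\|P_\ld F\|_2+\|F\|_{Y_\ld},\]
and choose a nearly optimal decomposition $F_1,\dots,F_4$. Dividing by $i\sigma$, define
\[e_\ld=L^{-1}(P_\ld-\Pi_\ld)F,\qquad G_\ld=L^{-1}\Pi_\ld F_4 .\]
By Plancherel's theorem and \eqref{transfer}, used with $R=\ld^2$ and $R=\ld$,
\[\ld\|e_\ld\|_2+\ld^{-1}\|\p_te_\ld\|_2+\|e_\ld\|_{A_\ld}+\ld^{1/2}\|G_\ld\|_2+\|G_\ld\|_{A_\ld}\lesssim d_\ld .\]
Let a superscript $+$ denote the positive frequency part. The function $V=(P_\ld U-e_\ld-G_\ld)^+$ satisfies
\begin{equation}\label{V}
(\p_t+i\p_x^2+2a\p_x)V=\Pi_\ld^+(F_1+F_2+F_3)+C_\ld-2a\p_x(e_\ld+G_\ld)^+ ,
\end{equation}
where $C_\ld=-2[P_\ld^+,a]U_x-P^+_\ld(a_xU)$. For every choice of signs, $\sum\pm P_\ld^+$ is a pseudodifferential operator of order $0$ with uniform bounds, so its commutator with $a$ has order $-1$. Averaging over the signs gives $\sum\|C_\ld\|_2^2\lesssim\delta^2\|U\|_2^2$. Also $\|a\p_xe_\ld^+\|_2\lesssim d_\ld$ and
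\[\|a\p_xG_\ld^+\|_{L^1_xL^2_t}\lesssim\ld\|a\|_{L^2_xL^\infty_t}\|G_\ld\|_2\lesssim\ld^{1/2}d_\ld .\]

The gauge $e^{-i\Phi}$ removes the first order term:
\[(\p_t+i\p_x^2)(e^{-i\Phi}V)=e^{-i\Phi}\big[(\p_t+i\p_x^2+2a\p_x)V-(i\Phi_t-a_x+ia^2)V\big].\]
By \eqref{V} and Lemma \ref{duhamel},
\[\|\tP_\ld^+(e^{-i\Phi}V)\|_{A_\ld}\lesssim d_\ld+\|C_\ld\|_2+\delta\|V\|_{A_\ld}.\]
Let $k_\ld$ be the kernel of $\tP^+_\ld$. Since $V=\tP^+_\ld V$,
\[\big|V-e^{i\Phi}\tP^+_\ld(e^{-i\Phi}V)\big|\le\|a\|_\infty\,|xk_\ld|*|V| .\]
The norm $\|V\|_{A_\ld}$ is finite, because $LV\in L^2$. For small $\delta$ we conclude that $\|V\|_{A_\ld}\lesssim d_\ld+\|C_\ld\|_2$, and hence that
\[\|P_\ld U\|_{A_\ld}\lesssim d_\ld+\|C_\ld\|_2 .\]
By Duhamel's formula, the norms of $P_{\le16}U$ in $L^\infty_tL^2_x$ and of its time derivative in $L^2$ are $\lesssim\|\varphi\|_2+\|F\|_Y+\delta\|U\|_2$. Summing squares and absorbing $\delta\|U\|_2$ gives the bound in $L^\infty_tL^2_x$. It also gives the bound for $\theta(P_{\le16}U+\sum e_\ld)$ in $E$.

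The remaining pieces are $U_\ld=\theta(P_\ld U-e_\ld)$, and
\[LU_\ld=\theta\big(\Pi_\ld F+2\operatorname{Re}C_\ld-2a\p_xP_\ld U\big)+\theta'(P_\ld U-e_\ld).\]
Bernstein's inequality gives $\|\Pi_\ld F_2\|_2\lesssim\ld^{1/2}d_\ld$. Local smoothing and $a\in L^2_xL^\infty_t$ give $\|a\p_xP_\ld U\|_2\lesssim\ld^{1/2}\|P_\ld U\|_{A_\ld}$. Thus $\|U_\ld\|_{Z_\ld}\lesssim d_\ld+\|C_\ld\|_2$. This proves the estimate, and with it uniqueness.

Data $(\varphi,F)$ with bounded spectrum are dense. For such data the usual energy method gives a solution that is bounded in $C_tH^1_x$, uniformly in $\psi$. Existence follows. For these data, replacing $\psi$ by $\psi'$ produces an error that is $O(\|\psi-\psi'\|_2)$ in $L^2\subset Y$. Continuity for all data follows from density and the uniform estimate.
\end{proof}

The next lemma gives two bounds that follow from the equation on the half-line. We shall use that, for $|t|\le1$, the kernels of $W(t)P_1$, $\p_xW(t)P_1$ and $W(t)P_{\le2}$ are $O(\la x\ra^{-3})$. Indeed, the third derivatives of their symbols are finite measures.

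\begin{lem}\label{trace}
Let $u\in X(I)$ be real, vanish for $x<0$, and satisfy $Lu=\p_xf+f_0+h/(\pi x^2)$ in $\R^+\times(0,1)$. Then
\begin{align}
\|P_1(u-W(t-t_*)u(t_*))\|_{L^1_xL^\infty_I}&\lesssim\|u\|_{X(I)}+\|h\|_2+\|f\|_1+\|f_0\|_1,\label{low}\\
\|\Gamma(\one_Iu)\|_{L^2(\R)}&\lesssim\|u\|_{X(I)}+\|h\|_{H^{1/4}(I)}+\|f\|_{L^2\cap L^3_xL^2_t}+\|f_0\|_2,\label{flux}
\end{align}
where $\Gamma(\one_Iu)=\gamma(\one_I(u-h\one_+\zeta))$.
\end{lem}

\begin{proof}
On the whole line, $L(\chi u)=\chi(\p_xf+f_0+h/(\pi x^2))-[M,\chi]u$. Off the diagonal, the kernel of $M$ is a multiple of $(x-x')^{-3}$. Hence $|[M,\chi]P_{\le2}v|\lesssim\la x\ra^{-2}\|v\|_\infty$, and by duality $\|P_{\le2}[M,\chi]u(t)\|_1\lesssim\|u(t)\|_2$. Duhamel's formula and the kernel bounds give \eqref{low} for $\chi u$. The function $\zeta u$ is supported in $0\le x\le2$, so its contribution is $O(\la x\ra^{-3}\|u\|_{L^\infty_tL^2_x})$.

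For \eqref{flux} we use \eqref{gr} with $v_N=2\one_+\sqrt{x/\pi}\,e^{-Nx}$, for which $\gamma v_N=1$. We have $\Lambda_+v_1=\one_+e^{-x}$, so $Mv_1=-\sqrt2e^{-x}+M_0v_1$ on $\R^+$. This function lies in $L^1\cap L^2$, because the Fourier transform of $M_0v_1$ is in $H^1$. By scaling, for $q=6$ and $q=\infty$, with norms on $\R^+$,
\[N^2\|v_N\|_{q'}+\|Mv_N\|_{q'}\lesssim N^{\frac12+\frac1q},\qquad\|v_N'\|_{3/2}\lesssim N^{-1/6},\qquad\|v_N\|_2\lesssim N^{-1}.\]
Extend $u,h,f,f_0$ by zero outside $I$, and put $\zeta_N=\zeta(N\cdot)$. By \eqref{zeta}, the function $y=S_N(u-h\one_+\zeta_N)$ satisfies, on $\R^+$,
\[My=S_N\big(u_t-\delta_0(t)u(0)+\delta_1(t)u(1)-\p_xf-f_0-hM\zeta_N\big).\]
Moreover $S_N\Gamma u=\gamma y=-\la My,v_N\ra-\la Mv_N,y\ra$. By Lemma \ref{embed} we can write $u=u_6+u_\infty$ with $\|u_q\|_{\cT_q}\lesssim\|u\|_{X(I)}$. Therefore
\begin{align*}
\|S_N\Gamma u\|_2\lesssim{}&\sum_{q=6,\infty}N^{\frac12+\frac1q}\|S_Nu_q\|_{L^q_xL^2_t}+N^{\frac12}\|S_Nh\|_2\\
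&+N^{-\frac16}\|f\|_{L^3_xL^2_t}+N^{-1}\|f_0\|_2+\sum_{j=0,1}|\la u(j),Nv_N\ra| .
\end{align*}
The functions $Nv_N$ are almost orthogonal, since $\la Nv_N,N'v_{N'}\ra\lesssim NN'/(N+N')^2$. Summing squares gives \eqref{flux}.
\end{proof}

We can now solve the linear IBVPs. Put
\[\mathcal E=\|\varphi\|_{L^2(\R^+)}+\|h\|_{H^{1/4}(I)}+\|g\|_{L^2(I)},\]
where $g$ is omitted for the forward problem.

\begin{pro}\label{half}
For real $F\in\cY$, the forward and the backward problem for
\[\cL u=F+\frac h{\pi x^2}\qquad\text{in }\R^+\times(0,1)\]
each have a unique solution in $C(I;L^2(\R^+))$. It satisfies
\[\|u\|_{X(I)}+\|P_1(u-W(t-t_*)\varphi)\|_{L^1_xL^\infty_I}+\|\Gamma u\|_{L^2(I)}\lesssim\mathcal E+\|F\|_\cY ,\]
and the three functions on the left depend continuously on $(\psi,\varphi,h,g,F)$.
\end{pro}

\begin{proof}
In both cases uniqueness follows from Lemma \ref{energy}, applied to the difference of two solutions.

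\emph{The forward problem.} For real $\widetilde F\in Y$, let $U$ be given by Proposition \ref{line} with data $(\varphi,\widetilde F)$. Put
\begin{equation}\label{rep}
u=\one_+U-w,\qquad w=\cP\big(\one_I(U-h)\big).
\end{equation}
Here $\one_Ih\in H^{1/4}(\R)$ is regarded as an element of $\cT_\infty$ that does not depend on $x$. By Lemmas \ref{embed} and \ref{cut} and Proposition \ref{poisson}, $u(0)=\varphi$ and
\[\|u\|_{X(I)}+\|\theta w\|_B\lesssim\mathcal E+\|\widetilde F\|_Y .\]
On $\R\times I$ we have $u=U-(\one_-(U-h)+w)-h\one_-$. So in $\R^+\times(0,1)$
\[\cL u=\widetilde F+\frac h{\pi x^2}-\mathcal R,\qquad\mathcal R=2\p_x(\theta a\,\theta w)-\theta a_x\,\theta w .\]
The error $\mathcal R$ is linear in $(\varphi,h,\widetilde F)$. By Lemma \ref{BX}, $\|\mathcal R\|_Y\lesssim\delta(\mathcal E+\|\widetilde F\|_Y)$, and $\mathcal R$ depends continuously on $\psi$. Extend $F$ to an element of $Y$ and solve $\widetilde F-\mathcal R=F$ by a Neumann series. This gives a solution, with the bound and the continuity in $X(I)$, for every $F\in Y(I)$.

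Now let $F\in\cY$ and write $(\cL-L)u=\p_x(2au)-a_xu$. By Lemma \ref{embed}, the functions $au$ and $a_xu$ are $O(\|\psi\|_2\|u\|_{X(I)})$ in $L^1\cap L^2\cap L^3_xL^2_t$. So Lemma \ref{trace}, applied to solutions and to their differences, gives the remaining assertions.

\emph{The backward problem.} Consider the forward problem with $h=0$ and $F=0$, and let $\mathcal O\varphi=(u(1),\gamma u)$. By Lemma \ref{energy}, $\mathcal O$ is an isometry from $L^2(\R^+)$ to $L^2(\R^+)\times L^2(I)$. We claim that it is onto.

Let $(\varphi_1,g_1)$ be orthogonal to its range. For $G\in L^2(\R^+\times I)$, let $v\in C(I;L^2(\R^+))$ be any solution of $\cL v=G$. The number $\la\varphi_1,v(1)\ra+\la g_1,\gamma v\ra$ does not depend on $v(0)$, and by Lemma \ref{energy} it is a bounded functional of $G$. So there is $y\in L^2(\R^+\times I)$ such that, for all such $v$,
\[\la\varphi_1,v(1)\ra+\la g_1,\gamma v\ra=\int_0^1\la y,\cL v\ra\,dt .\]
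Taking $v\in C_c^\infty(\R^+\times(-1,1))$, we see that $y$, extended by zero to $t<0$, solves $\cL y=0$ in $\R^+\times(-1,1)$. By Lemma \ref{energy}, $y=0$. Taking $v=v(x)\in C_c^\infty(\R^+)$ now gives $\varphi_1=0$. Taking $v=k(t)v_1(x)$ with $k$ smooth gives $g_1=0$. This proves the claim.

Thus $\mathcal O$ is unitary. It depends strongly continuously on $\psi$, and therefore so does $\mathcal O^{-1}$. Let $u_1$ be the forward solution with data $(0,h,F)$. The forward solution with the same $h$ and $F$, and with initial value $\mathcal O^{-1}(\varphi-u_1(1),g-\Gamma u_1)$, solves the backward problem. The bounds and the continuity follow from the forward case and from \eqref{low} with $t_*=1$.
\end{proof}

\section{Bilinear estimate}

For functions on $\R\times I$ put
\[\|u\|_*=\|u\|_{X(I)}+\|P_1u\|_{L^1_xL^\infty_I}.\]
The second term excludes the low frequency interaction found in \cite{MST}.

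\begin{thm}\label{bilinear}
If $\kappa$ is small enough, then $\|\p_x(uv)\|_\cY\lesssim\|u\|_*\|v\|_*$.
\end{thm}

\begin{proof}
Let $\|u\|_*=\|v\|_*=1$. By Lemma \ref{embed}, $uv$ is bounded in $L^1\cap L^2\cap L^3_xL^2_t$. It remains to bound the $Y(I)$ norm. Choose extensions $u=U+e+w$ and $v=V+e'+w'$ with components of norm $O(1)$ in $Z$, $E$, $B$. Lemma \ref{BX} covers the products that contain $w$ or $w'$. Since $B\subset L^1_xL^\infty_t$,
\begin{equation}\label{lowe}
\|\one_IP_1e\|_{L^1_xL^\infty_t}+\|\one_IP_1e'\|_{L^1_xL^\infty_t}\lesssim1 .
\end{equation}
On $\R\times I$ the rest of the product agrees with
\[f=(U+e)(V+e')-(1-\one_I)\big(VP_1e+UP_1e'\big),\]
and $\|f\|_2\lesssim1$. By \eqref{reduce}, we must bound the $\ell^2$ norm of $\ld\|f\|_{Y_\ld}$ over $\ld\ge2^{40}$.

For $\nu\ge2$ let $u_\nu=U_\nu+P_\nu e$, with $U_\nu=0$ if $\nu<32$. Let $c_\nu$ be the sum of $\|U_\nu\|_{Z_\nu}$ and the size of the block $u_\nu$. Define $c'_\mu$ in the same way for $v$. Both sequences have $\ell^2$ norm $O(1)$. Given $\ld$, put $\ld_0=2^{-30}\ld$ and
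\[e_{hi}=P_{>\ld_0}e,\qquad U_{hi}=\sum_{\nu>\ld_0}U_\nu,\qquad u_{lo}=P_1e+\sum_{2\le\nu\le\ld_0}u_\nu ,\]
and similarly for $v$. These functions are $O(1)$ in $L^\infty_tL^2_x$, and $P_\ld(u_{lo}v_{lo})=0$. By symmetry, three cases remain.

\medskip\noindent\textbf{Case A. One factor is $e_{hi}$.}
We place the product in $L^2_tL^1_x$. Its contribution to $\ld\|f\|_{Y_\ld}$ is $\lesssim\ld\|P_{>\ld_0}e\|_2$. This is square summable, because $e\in L^2_tH^1_x$.

\medskip\noindent\textbf{Case B. The product $U_{hi}V_{hi}$.}
Only the terms $U_\nu V_\mu$ with $\nu\sim\mu$ and $\nu,\mu>\ld_0$ contribute. For $\xi=\xi_1+\xi_2$, the quantity
\[\big|\xi|\xi|-\xi_1|\xi_1|-\xi_2|\xi_2|\big|\]
is twice the product of the two smallest of $|\xi|,|\xi_1|,|\xi_2|$. In the present case it is at least $6R$, where $R=c\ld\mu$ and $c>0$ is an absolute constant. So $P_\ld(Q_{\le R}U_\nu\,Q_{\le R}V_\mu)$ has Fourier support in $|\sigma|\ge2R>2^{-29}c\ld^2$. We fix $\kappa\le\min\{2^{-30}c,2^{-10}\}$. Then $\Pi_\ld$ annihilates this product.

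The operator $Q_{\le R}$ is bounded on $L^\infty_tL^2_x$. By Lemma \ref{mod}, the other terms have $L^2_tL^1_x$ norm $\lesssim(\ld\mu)^{-1/2}c_\nu c_\mu'$. The total contribution is
\[\lesssim\sum_{\nu\sim\mu>\ld_0}(\ld/\mu)^{1/2}c_\nu c'_\mu ,\]
which is square summable in $\ld$.

\medskip\noindent\textbf{Case C. The product $u_{lo}V_{hi}$.}
Only the terms $V_\mu$ with $\ld/16\le\mu\le16\ld$ contribute. It suffices to show that each contributes $O(c_\mu')$. By the definition of $f$, the factor $P_1e$ appears here as $\one_IP_1e$. For $2\le\nu\le\ld_0$ put
\[R_\nu=2^{-10}\nu\mu,\qquad u_\nu'=\theta(D_t/R_\nu)u_\nu,\qquad u_\nu''=u_\nu-u_\nu' .\]
The function $u'_\nu$ is an average of time translates of $u_\nu$. Hence its $A_\nu$ norm and the norms in \eqref{lin} obey the same bounds as those of $u_\nu$.
\begin{itemize}
\item\textbf{Case C1. The term $\one_IP_1e\,V_\mu$.} By \eqref{lowe} and \eqref{lin}, its $L^1_xL^2_t$ norm is $\lesssim\mu^{-1/2}c_\mu'$.

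\item\textbf{Case C2. The term $\sum_\nu u_\nu''V_\mu$.} On the Fourier support of $u_\nu''$ we have $|\tau|\ge R_\nu\ge2^{16}\nu^2$, so $|\sigma|\gtrsim\nu\mu$. Hence
\[\|u_\nu''\|_2\lesssim(\nu\mu)^{-1}\|Lu_\nu\|_2\lesssim\mu^{-1}c_\nu .\]
These functions are almost orthogonal. So the term has $L^2_tL^1_x$ norm $\lesssim\mu^{-1}c_\mu'$.

\item\textbf{Case C3. The term $\sum_\nu u_\nu'\,Q_{>R_\nu}V_\mu$.} By \eqref{lin} and Lemma \ref{mod},
\[\|u_\nu'\,Q_{>R_\nu}V_\mu\|_{L^1_xL^2_t}\lesssim\big(\|u_\nu'\|_\infty+\|u'_\nu\|_{L^2_xL^\infty_t}\big)\nu^{-1}\mu^{-1/2}c_\mu'\lesssim\nu^{-1/4}\mu^{-1/2}c'_\mu .\]
The sum over $\nu$ is $\lesssim\mu^{-1/2}c_\mu'$.

\item\textbf{Case C4. The term $\sum_\nu u_\nu'\,Q_{\le R_\nu}V_\mu$.} Let $(\xi_1,\tau_1)$ and $(\xi_2,\tau_2)$ be the frequencies of the two factors, and let $\sigma_2=\tau_2-\xi_2|\xi_2|$. For the product,
\[\sigma=\tau_1+\sigma_2-\operatorname{sgn}(\xi_2)\,\xi_1(2\xi_2+\xi_1).\]
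Here $|\tau_1|+|\sigma_2|\le2^{-8}\nu\mu$ and $2^{-6}\nu\mu\le|\xi_1(2\xi_2+\xi_1)|\le2^8\nu\mu$. Thus $|\sigma|\sim\nu\mu$ and $|\sigma|\ge\kappa\ld$. In particular the terms of the sum are almost orthogonal in $L^2$. By \eqref{bil0}, \eqref{lin} and Lemma \ref{mod},
\[\|u_\nu'\,Q_{\le R_\nu}V_\mu\|_2\le\|u_\nu'V_\mu\|_2+\|u_\nu'\|_\infty\|Q_{>R_\nu}V_\mu\|_2\lesssim\mu^{-1/2}c_\nu c_\mu' .\]
So the sum is an admissible $F_4$, with $L^2$ norm $\lesssim\mu^{-1/2}c'_\mu$.
\end{itemize}
Each of the four terms contributes $O(c'_\mu)$ to $\ld\|f\|_{Y_\ld}$, as required.
\end{proof}

\section{Local and Global Well-posedness}

We first prove the rescaled form of the main theorems.

\begin{thm}\label{unit}
There is $\delta_0>0$ such that the following holds for both the forward and the backward problem for \eqref{eq}, whenever $\mathcal E\le\delta_0$.
\begin{itemize}
\item[(i)] There is a solution $u\in X(I)$, and $(u,\Gamma u)\in X(I)\times L^2(I)$ depends continuously on the data. Every solution with $X(I)$ norm at most $\delta_0$ equals $u$.
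\item[(ii)] Suppose in addition that $\|h\|_{H^1(I)}\le\delta_0$. Let $\omega$ be a real smooth function that equals $1$ near $(-\infty,0]$ and vanishes for large $x$. Then $v=u-h\one_+\omega$ satisfies
\begin{equation}\label{balance}
\frac d{dt}\|v\|_2^2+|\Gamma u|^2=2\la hM\omega-h'\omega,v\ra-2h\int_0^\infty\omega'u^2\,dx-\frac23h^3 .
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(i) Take $\psi=\varphi$ in \eqref{pot}. Equation \eqref{eq} becomes $\cL u=\cN(u)+h/(\pi x^2)$, where
\[\cN(u)=-(u^2)_x+2au_x+a_xu=-\big((u-a)^2\big)_x+(a^2)_x-a_xu .\]
By Theorem \ref{bilinear}, for $\|z\|_*,\|z'\|_*\le r$,
\begin{equation}\label{N}
\|\cN(a+z)\|_\cY\lesssim(\delta_0+r)^2,\qquad\|\cN(a+z)-\cN(a+z')\|_\cY\lesssim(\delta_0+r)\|z-z'\|_* .
\end{equation}
Since $\varphi$ vanishes for $x<0$, the kernel bound stated before Lemma \ref{trace} gives $|\zeta W(t-t_*)P_{\le2}\varphi|\lesssim\la x\ra^{-5/2}\|\varphi\|_2$ for $t\in I$. As $P_1P_{\le2}=P_1$, this implies
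\begin{equation}\label{aW}
\|P_1(W(t-t_*)\varphi-a)\|_{L^1_xL^\infty_I}\lesssim\|\varphi\|_2 .
\end{equation}
For real $z$, let $a+\Psi(z)$ be the solution given by Proposition \ref{half} with $F=\cN(a+z)$. By \eqref{N} and \eqref{aW},
\[\|\Psi(z)\|_*\le C\delta_0+C(\delta_0+r)^2,\qquad\|\Psi(z)-\Psi(z')\|_*\le C(\delta_0+r)\|z-z'\|_* .\]
Choose $r$ small, and then $\delta_0\ll r$. Then $\Psi$ is a contraction of the ball $\|z\|_*\le r$, and its fixed point gives a solution $u=a+z$. For fixed $z$, $\Psi(z)$ depends continuously on the data, and the contraction constant is uniform. So the fixed point depends continuously on the data. By Proposition \ref{half}, so does $\Gamma u$.

If $\tilde u$ is a solution with $\|\tilde u\|_{X(I)}\le\delta_0$, then \eqref{low} and \eqref{aW} give $\|\tilde u-a\|_*\le C\delta_0\le r$. By the uniqueness in Proposition \ref{half}, $\tilde u-a$ is a fixed point of $\Psi$. Hence $\tilde u=u$.

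(ii) We regularize the nonlinearity, so that Lemma \ref{energy} applies. Let $b=h(t)\theta(x)$. By Lemma \ref{cut}, $\|b\|_*+\|\one_+b\|_*\lesssim\delta_0$. For $2\le K\le\infty$, with $P_{\le\infty}=1$, put
\[\mathcal J_Ku=P_{\le K}(u-\one_+b)+b,\qquad\cN_K(u)=P_{\le K}\cN(\mathcal J_Ku).\]
Since $P_1P_{\le K}=P_1$, we have $\|\mathcal J_K(a+z)-a\|_*\lesssim\delta_0+\|z\|_*$. So $\cN_K$ satisfies \eqref{N} uniformly in $K$, and we may assume that $r$ and $\delta_0$ were chosen accordingly. Let $u_K$ be the solution obtained with $\cN_K$ in place of $\cN$. For fixed $z$, $\cN_K(a+z)\to\cN_\infty(a+z)$ in $\cY$, by Theorem \ref{bilinear} and the strong convergence of $P_{\le K}$. Also $\cN_\infty=\cN$ on $x>0$. It follows that $u_K\to u_\infty=u$ in $X(I)$ and $\Gamma u_K\to\Gamma u$ in $L^2(I)$.

For finite $K$, \eqref{zeta} (with $\omega$ in place of $\zeta$) shows that $v_K=u_K-h\one_+\omega$ solves
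\[\cL v_K=\cN_K(u_K)+hM\omega-h'\omega-(2a\p_x+a_x)(h\omega)\qquad\text{on }\R^+ .\]
The right side is in $L^2(\R^+\times I)$, so Lemma \ref{energy} applies. The function $\rho=\one_+(b-h\omega)$ is smooth and compactly supported in $x$, and
\[P_{\le K}v_K=\mathcal J_Ku_K-(b-P_{\le K}\rho).\]
Since $\la\cN(y),y\ra=0$ for every real $y\in H^1(\R)$,
\[\la\cN_K(u_K),v_K\ra=-\la\cN(\mathcal J_Ku_K),b-P_{\le K}\rho\ra .\]
Integrate by parts and let $K\to\infty$. We have $\mathcal J_Ku_K\to u+\one_-b$ in $C(I;L^2)$. The function $b-\rho$ equals $h\omega$ for $x>0$ and $b$ for $x<0$. The limit is therefore
\[-h\int_0^\infty\omega'u^2\,dx-\frac13h^3+\la u,(2a\p_x+a_x)(h\omega)\ra .\]
The operator $2a\p_x+a_x$ is skew-adjoint and $a=0$ for $x\le1$. Hence the last term equals $\la v,(2a\p_x+a_x)(h\omega)\ra$, and it cancels the contribution of the last term in $\cL v_K$. This proves \eqref{balance}.
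\end{proof}

\begin{proof}[Proof of Theorems \ref{right} and \ref{left}]
We treat \eqref{bo}. For \eqref{boleft} one reflects, and applies the same argument to the backward problem.

\emph{Local existence.} Choose $\eps$, with $1/\eps$ dyadic and $\eps^2\le T_0$, so small that the rescaled data satisfy $\mathcal E\le\delta_0$. Theorem \ref{unit}(i) gives a solution in $\cX_T$ with $T=\eps^2$, which depends continuously on the data.

\emph{Uniqueness.} Let two solutions in $\cX_T$ have the same data, and suppose that $[0,t_0]$, with $t_0<T$, is the largest interval on which they agree. Rescale at $t_0$. By Lemma \ref{small}, for small $\eps$ both rescaled solutions have $X(I)$ norm at most $\delta_0$, and $\mathcal E\le\delta_0$. By Theorem \ref{unit}(i) they agree on $[t_0,t_0+\eps^2]$, which is a contradiction.

\emph{Global existence.} Solutions on adjacent intervals that agree at the common endpoint join to a solution. By \eqref{flux}, $\Gamma u$ has no singular part at that point. By Lemma \ref{small}, the restriction of a function of the class $\cX$ to a subinterval is again of that class.

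Let $h\in H^1(0,T_0)$. The identity \eqref{balance} is invariant under \eqref{scale}, with $\omega$ replaced by $\omega(\eps\cdot)$. So it holds in the original variables, with the fixed function $\omega=\zeta$, on every step of the construction. It gives
\[\frac d{dt}\|v\|_2^2\le C(\|h\|_\infty)\,(1+|h'|)\,(1+\|v\|_2^2).\]
For the backward problem the same bound holds for $-\frac d{dt}\|v\|_2^2$, with $g^2$ added on the right. Gronwall's inequality bounds $\|u(t)\|_2$ in terms of $T_0$ and the norms of the data. So one value of $\eps$ can be used at every step, and finitely many steps cover $[0,T_0]$. The last step may overlap the previous one, and there the two solutions agree by uniqueness. The solution map is a finite composition of continuous maps.

For $h=0$, \eqref{balance} gives \eqref{mass} and the identity in Theorem \ref{left}. These identities are homogeneous, so they are unaffected by the normalization made in \eqref{eq}.
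\end{proof}

\begin{proof}[Proof of Corollary \ref{homeo}]
By Theorem \ref{right}, the map is continuous and preserves the norm. After the reflection $(x,t)\mapsto(-x,T-t)$, Theorem \ref{left} says that every pair in $L^2(\R^+)\times L^2(0,T)$ equals $(u(T),\Gamma u)$ for exactly one solution $u\in\cX_T$, and that $u(0)$ depends continuously on the pair.
\end{proof}

\end{document}
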